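\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rin}{r_{\rm in}}
\newcommand{\Lsc}{L^{\rm sc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The transition for optimal Robin Riesz means]{The transition for optimal Robin Riesz means\\ on convex sets and cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize Riesz means of order $\gamma$ of Robin Laplacian eigenvalues among sets of unit measure, with Robin parameter $\beta\sqrt\lambda$ and spectral parameter $\lambda\to\infty$. Among all convex sets, for every $d\geq2$ and every $\gamma>0$, there is a finite critical value $\beta^*$: maximizers converge to a ball if $\beta>\beta^*$, and their inradius is comparable to $\lambda^{-1/2}$ if $\beta\leq\beta^*$. For cuboids, Baur and Larson located the transition up to $o(\sqrt\lambda)$. We show that it occurs at the Robin parameter $\beta^*\sqrt\lambda+s^*+o(1)$, with $s^*>0$. In both classes $\beta^*$ is strictly larger than the zero of the second Weyl coefficient, which proves a conjecture of Baur and Larson.
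\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the shapes that maximize Riesz means of Robin eigenvalues when the spectral parameter $\lambda$ is large and the Robin parameter is of order $\sqrt\lambda$.

For a bounded Lipschitz set $\Omega\subset\R^d$ and $b>0$, let $-\Delta^b_\Omega$ be the operator in $L^2(\Omega)$ with quadratic form
\[
\int_\Omega|\nabla u|^2\,dx+b\int_{\partial\Omega}|u|^2\,d\Haus^{d-1},\qquad u\in H^1(\Omega).
\]
The value $b=\infty$ stands for the Dirichlet Laplacian. If $\lambda_i$ are the eigenvalues, the Riesz means are $\Tr(-\Delta_\Omega^b-\lambda)_-^\gamma=\sum_i(\lambda-\lambda_i)_+^\gamma$. For $\gamma=0$ this means $\#\{i:\lambda_i\leq\lambda\}$. As in \cite{BL1}, set
\[
\Lsc_{\gamma,d}=\frac{\Gamma(1+\gamma)}{(4\pi)^{d/2}\Gamma(1+\gamma+\frac d2)},\qquad
L_{\gamma,d}(\beta)=\Lsc_{\gamma,d}\Bigl(\frac4\pi\int_0^1\frac{\beta(1-t^2)^{\gamma+d/2}}{\beta^2+t^2}\,dt-1\Bigr).
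\]
The function $L_{\gamma,d}$ decreases strictly from $\Lsc_{\gamma,d}$ to $L_{\gamma,d}(\infty):=-\Lsc_{\gamma,d}$. Its zero $\beta_W(\gamma,d)$ depends only on $\gamma+d/2$.

We write $\cC_d$ for the non-empty bounded open convex subsets of $\R^d$, and $\cR_d$ for the cuboids $\prod_{i=1}^d(0,l_i)$. The inradius is $\rin(\Omega)$, and $P(\Omega)=\Haus^{d-1}(\partial\Omega)$.

\subsection{The shape optimization problem}
For $\cA\in\{\cC,\cR\}$ let
\[
M^{\cA}_{\gamma,d}(\lambda,b)=\sup\bigl\{\Tr(-\Delta_\Omega^b-\lambda)_-^\gamma:\Omega\in\cA_d,\ |\Omega|=1\bigr\}.
\]
Given $\lambda_j\to\infty$ and $b_j>0$, we call a sequence $\Omega_j\in\cA_d$ with $|\Omega_j|=1$ \emph{almost maximizing} if
\[
\Tr(-\Delta_{\Omega_j}^{b_j}-\lambda_j)_-^\gamma=M^\cA_{\gamma,d}(\lambda_j,b_j)+o(\lambda_j^{\gamma+(d-1)/2}).
\]
Every sequence of exact maximizers has this property.

Baur and Larson found a transition for cuboids; see \cite[Theorems 1.1 and 6.4]{BL1} for $\gamma>0$ and \cite[Proposition 1.3]{BL2} for $\gamma=0$. They proved that there is a number $\beta^*_\cR=\beta^*_\cR(\gamma,d)$ with the following property. Almost maximizing cuboids have no convergent subsequence if $\limsup b_j/\sqrt{\lambda_j}<\beta^*_\cR$, and they converge to the unit cube if $\liminf b_j/\sqrt{\lambda_j}>\beta^*_\cR$. Their proofs use separation of variables and leave the critical case open. They conjectured that $\beta^*_\cR>\beta_W(\gamma,d-1)$ in all cases.

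Our main result establishes the transition among all convex sets and includes the critical case.

\begin{theorem}\label{thm:convex}
Let $d\geq2$ and $\gamma>0$. There is a number $\beta^*_\cC$, depending only on $\gamma$ and $d$, with
\[
\beta_W(\gamma,d-1)<\beta^*_\cC<\infty,
\]
such that the following holds. Let $\beta>0$ and $\lambda_j\to\infty$, and let $\Omega_j\in\cC_d$ be almost maximizing for $b_j=\beta\sqrt{\lambda_j}$.
\begin{enumerate}
\item If $\beta\leq\beta^*_\cC$, then $0<\liminf\rin(\Omega_j)\sqrt{\lambda_j}\leq\limsup\rin(\Omega_j)\sqrt{\lambda_j}<\infty$. In particular, no subsequence converges in $\cC_d$, even after rigid motions.
\item If $\beta>\beta^*_\cC$, then, up to translations, $\Omega_j$ converges in the Hausdorff sense to the ball of unit measure.
\end{enumerate}
\end{theorem}

For cuboids we determine the critical Robin parameter up to $o(1)$, in place of $o(\sqrt\lambda)$.

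\begin{theorem}\label{thm:cuboid}
Let $d\geq2$ and $\gamma\geq0$. Then $\beta^*_\cR>\beta_W(\gamma,d-1)$. Moreover, the number $s^*=s^*(\gamma,d)\in(0,\infty)$ defined in \eqref{eq:sstar} has the following property. Let $R_j\in\cR_d$ be almost maximizing for $\lambda_j\to\infty$ and $b_j>0$.
\begin{enumerate}
\item If $\limsup(b_j-\beta^*_\cR\sqrt{\lambda_j})<s^*$, then $R_j$ has no convergent subsequence. This applies in particular to $b_j=\beta^*_\cR\sqrt{\lambda_j}$.
\item If $\liminf(b_j-\beta^*_\cR\sqrt{\lambda_j})>s^*$, then $R_j$ converges to the unit cube.
\end{enumerate}
\end{theorem}

We do not treat $\gamma=0$ for general convex sets, and we do not prove an analogue of Theorem~\ref{thm:cuboid} for them.

For Dirichlet and Neumann conditions, the problem on cuboids was solved in \cite{AF,GL}. On convex sets it was studied in \cite{La,FL2}. Frank and Larson prove convergence to a ball if $d=2$ or $\gamma\geq1/2$, and obtain the remaining $\gamma>0$ conditionally; see the survey \cite{FL3}. For a fixed Robin parameter, optimal rectangles degenerate \cite{FK}.

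\subsection{Asymptotics for Robin Riesz means}
We need a two-term Weyl law that is uniform over convex sets.

\begin{theorem}\label{thm:Weyl}
Let $d\geq1$, $\gamma>0$ and $\beta_j\to\beta\in(0,\infty]$. If $\Omega_j\in\cC_d$ and $\rin(\Omega_j)\sqrt{\lambda_j}\to\infty$, then
\[
\Tr(-\Delta_{\Omega_j}^{\beta_j\sqrt{\lambda_j}}-\lambda_j)_-^\gamma=\Lsc_{\gamma,d}|\Omega_j|\lambda_j^{\gamma+\frac d2}+\Bigl(\frac14L_{\gamma,d-1}(\beta)+o(1)\Bigr)P(\Omega_j)\lambda_j^{\gamma+\frac{d-1}2}.
\]
\end{theorem}

For a fixed $C^1$ domain and $\gamma=1$ this is due to Frank and Geisinger \cite{FG}. For cuboids it is contained in \cite[Theorems 2.4 and 3.1]{BL1}, and it extends to $\gamma=0$ for cuboids with $d\geq2$ by \cite[Theorem 1.1]{BL2}. The Dirichlet and Neumann versions on convex sets are in \cite{FL1}.

On an interval we also need the next term. Its form was predicted in \cite[Section 7]{BL1}.

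\begin{theorem}\label{thm:osc}
Let $\gamma,\beta>0$. As $\lambda\to\infty$,
\[
\Tr(-\Delta_{(0,1)}^{\beta\sqrt\lambda}-\lambda)_-^\gamma=\Lsc_{\gamma,1}\lambda^{\gamma+\frac12}+\frac12L_{\gamma,0}(\beta)\lambda^\gamma+G_{\gamma,\beta}(\sqrt\lambda)\lambda^{\frac\gamma2}+O(\lambda^{\frac{\gamma-1}2}),
\]
where
\[
G_{\gamma,\beta}(x)=\frac{\Gamma(1+\gamma)}\pi\sum_{p\geq1}p^{-1-\gamma}\sin\Bigl(2px+4p\arctan\frac1\beta-\frac{\pi\gamma}2\Bigr).
\]
\end{theorem}

\subsection{Semiclassical inequalities}
The critical values are thresholds for an inequality in dimension $d-1$.

\begin{theorem}\label{thm:ineq}
Let $d\geq2$, and let either $\cA=\cC$ and $\gamma>0$, or $\cA=\cR$ and $\gamma\geq0$. There is $\beta^*_\cA\in(\beta_W(\gamma,d-1),\infty)$ such that
\[
\Tr(-\Delta_\omega^{\beta\sqrt\lambda}-\lambda)_-^{\gamma+1/2}\leq\Lsc_{\gamma+1/2,d-1}|\omega|\lambda^{\gamma+d/2}\quad\text{for all }\omega\in\cA_{d-1},\ \lambda>0
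\]
holds if and only if $\beta\geq\beta^*_\cA$.
\end{theorem}

For cuboids, the existence of the threshold and its identification with the transition point are due to Baur and Larson, who denote it by $\beta(\gamma+1/2,d-1)$. Clearly $\beta^*_\cC\geq\beta^*_\cR$, with equality for $d=2$.

The finiteness of $\beta^*_\cC$ requires a strict Dirichlet inequality. If $d=2$ or $\gamma\geq1/2$, this is available from \cite{FL2}. For $d=3$ and $\gamma<1/2$ we use the recent preprint of Tang and Wang \cite{TW}. For $d\geq4$ we prove the required auxiliary bound in Section~\ref{sec:Dir}.

\subsection{Strategy and structure of the paper}
We follow the scheme of \cite{FL2,BL1} and separate a semiclassical regime, $\rin\sqrt\lambda\to\infty$, from a collapsing one. Section~\ref{sec:1D} proves Theorem~\ref{thm:osc}. Sections~\ref{sec:Weyl} and~\ref{sec:collapse} treat both regimes by one method: the local spectral density is continuous under local convergence of convex sets, and it obeys bounds that permit dominated convergence.

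In Section~\ref{sec:ineq} the strict inequality $\beta^*_\cA>\beta_W$ provides the compactness needed to find an extremal cross-section. Cylinders over this cross-section reproduce the leading Weyl term at a smaller boundary cost than the ball or the cube. This decides the critical case in Section~\ref{sec:opt}.

Throughout we scale to $\lambda=1$. For $\Omega\in\cC_m$ and $\sigma\geq0$ put
\[
T_\sigma(\Omega,\beta)=\Tr(-\Delta_\Omega^\beta-1)_-^\sigma,\qquad Q_\sigma(\Omega,\beta)=\frac{T_\sigma(\Omega,\beta)}{\Lsc_{\sigma,m}|\Omega|}.
\]
Then $\Tr(-\Delta_\Omega^{\beta\sqrt\lambda}-\lambda)_-^\sigma=\lambda^\sigma T_\sigma(\sqrt\lambda\,\Omega,\beta)$. We often use the identity $\Lsc_{\sigma,k}\Lsc_{\sigma+k/2,m}=\Lsc_{\sigma,k+m}$.

\section{One-dimensional considerations}\label{sec:1D}

The eigenvalues of $-\Delta^\beta_{(0,l)}$ are $\xi_i^2$, $i\geq1$, where
\begin{equation}\label{eq:phase}
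\Phi(\xi_i)=\pi i,\qquad\Phi(\xi)=l\xi+2\arctan(\xi/\beta);
\end{equation}
see the proof of \cite[Lemma 2.3]{BL1}. They are smooth in $(l,\beta)$ and have positive $\beta$-derivative.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $l=\sqrt\lambda$ and $X=\Phi(1)=l+2\arctan(1/\beta)$. Define the odd function $\xi(t)$ by $\Phi(\xi(t))=Xt$. Then $\xi(\pm1)=\pm1$, and $\xi(t)=t+O(1/l)$ in every $C^N([-1,1])$. Hence
\[
f(t):=(1-\xi(t)^2)_+^\gamma=(1-t^2)_+^\gamma\,a_l(t),
\]
where $a_l$ is even and $a_l=1+O(1/l)$ in every $C^N([-1,1])$. The standard endpoint expansion of Fourier integrals \cite[Section 2.8]{Er} gives
\[
\int f(t)e^{ist}\,dt=2^{\gamma+1}\Gamma(1+\gamma)a_l(1)\,s^{-1-\gamma}\sin\Bigl(s-\frac{\pi\gamma}2\Bigr)+O(s^{-2-\gamma})
\]
for $s\geq1$, uniformly for large $l$. So Poisson summation applies, and
\[
T_\gamma((0,l),\beta)+\frac12=\frac12\sum_{i\in\mathbb Z}f\Bigl(\frac{\pi i}X\Bigr)=\frac X{2\pi}\sum_{p\in\mathbb Z}\int f(t)e^{2ipXt}\,dt.
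\]
The term $p=0$ equals
\[
\frac1{2\pi}\int_{-1}^1(1-\xi^2)^\gamma\Phi'(\xi)\,d\xi=\Lsc_{\gamma,1}l+\frac12L_{\gamma,0}(\beta)+\frac12.
\]
The other terms sum to $G_{\gamma,\beta}(l)l^{-\gamma}+O(l^{-1-\gamma})$. Multiplying by $\lambda^\gamma$ finishes the proof.
\end{proof}

Following \cite{BL1,BL2}, let $\beta(\gamma,d)$ be the least $\beta$ such that $Q_\gamma(\cdot,\beta)\leq1$ on $\cR_d$. The next statement is \cite[Conjecture 7.1]{BL1}, together with its analogue for $\gamma=0$.

\begin{corollary}\label{cor:conj}
If $d\geq1$ and $\gamma>0$, or if $d\geq2$ and $\gamma=0$, then $\beta(\gamma,d)>\beta_W(\gamma,d-1)$.
\end{corollary}

\begin{proof}
Let $\sigma=\gamma+(d-1)/2>0$ and $\beta=\beta_W(\sigma,0)=\beta_W(\gamma,d-1)$. The function $G_{\sigma,\beta}$ is continuous and $\pi$-periodic, has mean zero, and is not identically zero. So it is positive somewhere. Since $L_{\sigma,0}(\beta)=0$, Theorem~\ref{thm:osc} gives an $l$ with $Q_\sigma((0,l),\beta)>1$. This persists for slightly larger $\beta$, and thus $\beta(\sigma,1)>\beta_W(\gamma,d-1)$. Finally, $\beta(\gamma,d)\geq\beta(\sigma,1)$ by \cite[Corollary 5.5]{BL1} and \cite[Section 1.2]{BL2}.
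\end{proof}

\section{Spectral asymptotics on convex sets}\label{sec:Weyl}

\subsection{The local spectral density}
Let $U\subset\R^m$ be a half-space, or a product $\omega\times\R^{m-k}$ with $\omega\in\cC_k$ and $1\leq k\leq m$. Let $H=-\Delta_U^\beta$ and $\delta(x)=\dist(x,\partial U)$. Denote by $\mu_x$ the diagonal at $x\in U$ of the spectral measure of $\sqrt H$. For bounded $U$ with orthonormal eigenfunctions $u_i$, it puts mass $|u_i(x)|^2$ at $\sqrt{\lambda_i}$. In the other cases one uses the generalized eigenfunctions given by separation of variables. Set
\[
e_\sigma^{U,\beta}(x)=\int(1-\xi^2)_+^\sigma\,d\mu_x(\xi).
\]
For bounded $U$, the integral of this function over $U$ is $T_\sigma(U,\beta)$.

Let $\psi$ be smooth, radial and compactly supported in $B_{\delta(x)}(0)$. Put $\psi_x=\psi(\cdot-x)$ and $\hat\psi(\xi)=\int\psi(y)e^{i\xi y_1}dy$. The mean value property for the Helmholtz equation gives, for bounded $F$,
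\begin{equation}\label{eq:mean}
\langle\psi_x,F(\sqrt H)\psi_x\rangle=\int F\,|\hat\psi|^2\,d\mu_x.
\end{equation}

\begin{lemma}\label{lem:bounds}
Fix $m\geq1$, $\sigma>0$ and $\beta_0>0$. There are $C,c>0$ such that, for all $\Omega\in\cC_m$, $\beta\in[\beta_0,\infty]$ and $x\in\Omega$:
\begin{enumerate}
\item $\mu_x([0,\xi])\leq C(1+\xi)^{2m+2}$ for all $\xi\geq0$;
\item $|e_\sigma^{\Omega,\beta}(x)-\Lsc_{\sigma,m}|\leq C(1+\delta(x))^{-1-\sigma}$;
\item $\lambda_1(-\Delta_\Omega^\beta)>1$ if $\rin(\Omega)\leq c$.
\end{enumerate}
\end{lemma}

Part (1) follows an idea of Daners \cite{Dan}. Part (2) is a version of the pointwise estimates in \cite{FL1}.

\begin{proof}
(1) Apply the Sobolev inequality for functions of bounded variation to $u^2$, extended by zero, and then H\"older's inequality. This gives
\begin{equation}\label{eq:Sob}
\|u\|_{L^{2+2/m}(\Omega)}^2\leq C_m\Bigl(\int_\Omega(|\nabla u|^2+u^2)+\int_{\partial\Omega}u^2\Bigr).
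\end{equation}
The semigroup $e^{-tH}$ is sub-Markovian. By \cite[Theorem 2.4.2]{Dav}, \eqref{eq:Sob} implies that its kernel is at most $Ct^{-m-1}$ for $t\leq1$. Take $t=(1+\xi)^{-2}$.

(2) By (1) we may assume $\delta=\delta(x)\geq1$. Let $\mu$ be the even symmetrization of $\mu_x$, and let $\mu^0$ be the corresponding measure for $\R^m$, whose density is a constant times $|\xi|^{m-1}$. By finite speed of propagation, $\cos(t\sqrt H)\psi_x$ is a free wave until its support reaches $\partial\Omega$. Use \eqref{eq:mean} and let $\psi$ concentrate at the origin. We obtain
\begin{equation}\label{eq:band}
\int F\,d\mu=\int F\,d\mu^0
\end{equation}
for every Schwartz function $F$ whose Fourier transform is supported in $(-\delta,\delta)$. Choose $F(\xi)=\phi(\delta(\xi-a))$, with $\phi\geq0$ suitably band-limited and $\phi\geq1$ on $[0,1]$. Then
\begin{equation}\label{eq:window}
(\mu+\mu^0)([a,a+1/\delta])\leq C(1+|a|)^{m-1}/\delta\qquad(a\in\R).
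\end{equation}

Decompose $(1-\xi^2)_+^\sigma=\sum_{i\geq0}f_i$, where $f_i$ is smooth, is supported where $||\xi|-1|\leq C2^{-i}$, and satisfies $|f_i^{(p)}|\leq C_p2^{i(p-\sigma)}$. If $2^i\geq\delta$, then \eqref{eq:window} gives $|\int f_i\,d(\mu-\mu^0)|\leq C2^{-i\sigma}/\delta$.

If $2^i<\delta$, take a Schwartz function $\rho$ whose Fourier transform is supported in $(-1,1)$ and equals $1$ near $0$. Put $\rho_\delta=\delta\rho(\delta\,\cdot)$ and fix an integer $p>1+\sigma$. Taylor's formula gives
\[
|f_i-f_i*\rho_\delta|(\xi)\leq C2^{-i\sigma}(2^i/\delta)^p\bigl(1+2^i||\xi|-1|\bigr)^{-m-1}.
\]
By \eqref{eq:band} for $f_i*\rho_\delta$ and by \eqref{eq:window}, we get $|\int f_i\,d(\mu-\mu^0)|\leq C2^{-i(1+\sigma)}(2^i/\delta)^p$. Summing over all $i$ yields $C\delta^{-1-\sigma}$.

(3) By John's theorem, $\Omega$ lies in a slab of width $w\leq2m\,\rin(\Omega)$. On each chord perpendicular to the slab, $\int u^2\leq w^2\int u'^2+2w\,u(y)^2$, where $y$ is the lower endpoint. Integrating over the chords gives $\lambda_1\geq\min\{w^{-2},\beta/(2w)\}$.
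\end{proof}

We say that $\Omega_j\to U$ \emph{locally} if each compact subset of $U$ eventually lies in $\Omega_j$, and each point outside $\overline U$ eventually lies outside $\Omega_j$.

\begin{lemma}\label{lem:local}
Let $\Omega_j\in\cC_m$ converge locally to a set $U$ as above, and let $\beta_j\to\beta\in(0,\infty]$. Then $e_\sigma^{\Omega_j,\beta_j}(x)\to e_\sigma^{U,\beta}(x)$ for all $x\in U$ and $\sigma>0$.
\end{lemma}

\begin{proof}
Extend functions by zero, and give each quadratic form the value $+\infty$ on the rest of $L^2(\R^m)$. We show that the forms converge in the sense of Mosco.

The surface measures of $\partial\Omega_j$ converge vaguely to that of $\partial U$; apply \cite[Section 4.2]{Sch} to the intersections with large balls. If $\beta<\infty$, the forms therefore converge on the restrictions of any function in $C_c^\infty(\R^m)$. If $\beta=\infty$, they converge on $C_c^\infty(U)$. These functions form a core, so recovery sequences exist.

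For the lower bound, let $u_j\rightharpoonup u$ have bounded energies. Then $u$ vanishes outside $U$, $u\in H^1(U)$, and $1_{\Omega_j}\nabla u_j\rightharpoonup1_U\nabla u$. Rellich's theorem inside $U$ and the uniform bound \eqref{eq:Sob} give $u_j\to u$ in $L^2_{\rm loc}(\R^m)$. For a compactly supported $C^1$ vector field $X$ with $|X|\leq1$,
\[
\int_{\partial\Omega_j}u_j^2\geq\int_{\Omega_j}\bigl(u_j^2\operatorname{div}X+2u_jX\cdot\nabla u_j\bigr)\longrightarrow\int_{\partial U}u^2\,X\cdot\nu,
\]
where $\nu$ is the outer normal. Taking the supremum over $X$ shows that the boundary term is lower semicontinuous. If $\beta=\infty$, it also shows that $u$ has zero trace. This proves Mosco convergence.

By \cite[Theorem 2.4.1]{Mo} the resolvents converge strongly. Hence so do the operators $F(\sqrt H)$ for $F\in C_c([0,\infty))$. Choose $\psi$ of small support with $\hat\psi\neq0$ on $[0,1]$, and apply \eqref{eq:mean} with $F=(1-\xi^2)_+^\sigma|\hat\psi|^{-2}$.
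\end{proof}

\subsection{Proof of Theorem~\ref{thm:Weyl}}
By scaling, $\lambda_j=1$ and $r_j=\rin(\Omega_j)\to\infty$. Let $\Omega_j(t)=\{x\in\Omega_j:\delta(x)>t\}$. By the coarea formula,
\[
\frac{T_\gamma(\Omega_j,\beta_j)-\Lsc_{\gamma,d}|\Omega_j|}{P(\Omega_j)}=\int_0^\infty g_j(t)\,dt,\qquad g_j(t)=\frac1{P(\Omega_j)}\int_{\partial\Omega_j(t)}\bigl(e_\gamma^{\Omega_j,\beta_j}-\Lsc_{\gamma,d}\bigr).
\]
Perimeter is monotone on convex sets, so Lemma~\ref{lem:bounds} gives $|g_j(t)|\leq C(1+t)^{-1-\gamma}$.

Fix $t>0$ and let $s_j=\sqrt{r_j}$, which exceeds $t$ for large $j$. Call $x\in\partial\Omega_j(t)$ \emph{good} if it lies on a segment joining a point $z\in\partial\Omega_j(s_j)$ to a nearest point of $\partial\Omega_j$. The metric projection onto $\overline{\Omega_j(s_j)}$ sends such an $x$ to $z$. It is $1$-Lipschitz and maps the good set onto $\partial\Omega_j(s_j)$. With the origin at an incenter we have $\Omega_j(s_j)\supset(1-s_j/r_j)\Omega_j$. The good set thus has measure at least $(1-s_j/r_j)^{d-1}P(\Omega_j)$, while $P(\Omega_j(t))\leq P(\Omega_j)$.

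If $x$ is good, a rigid motion sends it to $te_d$ and places $\Omega_j$ between the ball $B_{s_j}(s_je_d)$ and the half-space $U=\{x_d>0\}$. Applying Lemma~\ref{lem:local} to arbitrary sequences of good points, we see that $e_\gamma^{\Omega_j,\beta_j}\to e_\gamma^{U,\beta}(te_d)$ uniformly on the good sets. Hence $g_j(t)\to e_\gamma^{U,\beta}(te_d)-\Lsc_{\gamma,d}$.

By dominated convergence, $\int g_j$ tends to a limit that depends only on $\gamma$, $d$ and $\beta$. For large cubes this limit is $\frac14L_{\gamma,d-1}(\beta)$, by \cite[Theorems 2.4 and 3.1]{BL1}. \qed

\section{Asymptotics along collapsing sequences}\label{sec:collapse}

The next result is a Robin counterpart of the partially semiclassical limit in \cite{FL2}, and extends \cite[Lemma 4.1]{BL1} to convex sets when the order is positive.

\begin{proposition}\label{prop:collapse}
Let $\sigma>0$ and $\beta_j\to\beta\in(0,\infty]$. Let $\Omega_j\in\cA_m$ have inradii in a compact subset of $(0,\infty)$. Then there are $1\leq k\leq m$ and $\omega\in\cA_k$ such that, along a subsequence,
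\[
\lim_{j\to\infty}Q_\sigma(\Omega_j,\beta_j)\leq Q_{\sigma+(m-k)/2}(\omega,\beta).
\]
If $|\Omega_j|\to\infty$, then $k<m$. If $|\Omega_j|$ is bounded, then $k=m$, equality holds, and the subsequence converges to $\omega$ up to rigid motions.
\end{proposition}

\begin{proof}
By John's theorem, after a rigid motion $E_j\subset\Omega_j\subset mE_j$, where $E_j$ is a centered ellipsoid with semi-axes $a_1^j\leq\dots\leq a_m^j$ along the coordinate axes. For cuboids we take these axes parallel to the edges. Since $a_1^j\leq\rin(\Omega_j)\leq ma_1^j$, we may assume that $a_i^j$ has a finite positive limit for $i\leq k$ and tends to infinity for $i>k$.

Write points as $(y,z)\in\R^k\times\R^{m-k}$, and let $A_j$ divide the $i$-th coordinate by $a_i^j$ for each $i>k$. By Blaschke's selection theorem we may assume that $A_j\Omega_j\to K\in\cC_m$. Let $K(z)=\{y:(y,z)\in K\}$.

For $(y,z)\in K$, the translates $\Omega_j-A_j^{-1}(0,z)$ converge locally to $K(z)\times\R^{m-k}$. Put $\sigma'=\sigma+(m-k)/2$. Lemma~\ref{lem:local} and separation of variables on the limit cylinder give
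\[
e_\sigma^{\Omega_j,\beta_j}\bigl(A_j^{-1}(y,z)\bigr)\longrightarrow\Lsc_{\sigma,m-k}\,e_{\sigma'}^{K(z),\beta}(y).
\]
These functions are uniformly bounded by Lemma~\ref{lem:bounds}. Averaging over $A_j\Omega_j$, we find
\[
Q_\sigma(\Omega_j,\beta_j)\longrightarrow\int\frac{|K(z)|}{|K|}\,Q_{\sigma'}(K(z),\beta)\,dz.
\]
Take for $\omega$ a section whose value is at least this average. If the $\Omega_j$ are cuboids, so is $\omega$, up to translation. If $k=m$ there is no $z$-variable and $\omega=K$.
\end{proof}

Together with Lemma~\ref{lem:bounds}(3), the last assertion shows that $M^\cC_{\gamma,d}(\lambda,b)$ is attained for $\gamma>0$. It also shows that $Q_\sigma(\omega,\beta)$ is continuous in $\beta$.

From now on $d\geq2$ and $\gamma$ are fixed. For $\omega\in\cC_m$ with $1\leq m\leq d$, we abbreviate
\[
\sigma_m=\gamma+\frac{d-m}2,\qquad Q(\omega,\beta)=Q_{\sigma_m}(\omega,\beta),\qquad\beta_W=\beta_W(\gamma,d-1).
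\]
Note that $\beta_W$ is the zero of $L_{\sigma_m,m-1}$ for every $m$.

\begin{lemma}\label{lem:cyl}
Let $\omega\in\cC_m$ and $1\leq k\leq d-m$. There is $C_\omega$ such that, for all $\beta>0$ and $l\geq1$,
\[
Q(\omega\times(0,l)^k,\beta)\geq Q(\omega,\beta)-C_\omega/l.
\]
\end{lemma}

\begin{proof}
Separate variables and impose Dirichlet conditions on the cube. Counting lattice points gives
\[
\Tr(-\Delta_{(0,l)^k}^\infty-E)_-^\sigma\geq\Lsc_{\sigma,k}l^kE^{\sigma+k/2}-Cl^{k-1}\qquad(0\leq E\leq1).
\]
Sum this with $\sigma=\sigma_{m+k}$ and $E=1-\lambda_i(-\Delta_\omega^\beta)$. The number of terms is bounded by the Neumann counting function of $\omega$.
\end{proof}

\section{Semiclassical inequalities}\label{sec:ineq}

\subsection{The threshold and extremal cross-sections}
We use the following fact about the Dirichlet Laplacian, whose proof is deferred to Section~\ref{sec:Dir}.

\begin{proposition}\label{prop:Dir}
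If $\omega\in\cC_m$ and $\sigma>1/2$, or if $\omega\in\cR_m$ and $\sigma>0$, then $Q_\sigma(\omega,\infty)<1$.
\end{proposition}

Under the assumptions of Theorem~\ref{thm:ineq}, define
\[
\beta^*=\beta^*_\cA=\sup\bigl\{\beta>0:Q(\omega,\beta)\geq1\text{ for some }\omega\in\cA_m\text{ with }1\leq m\leq d-1\bigr\}.
\]
We call $\omega\in\cA_m$ with $m\leq d-1$ \emph{extremal} if $Q(\omega,\beta^*)=1$.

\begin{proposition}\label{prop:ext}
We have $\beta_W<\beta^*<\infty$, and extremal sets exist. For all $\omega\in\cA_m$ with $m\leq d-1$, we have $Q(\omega,\beta^*)\leq1$, and $Q(\omega,\beta)<1$ if $\beta>\beta^*$. If $\omega$ is extremal and $\beta<\beta^*$, then $Q(\omega,\beta)>1$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:conj}, applied in dimension one with order $\sigma_1>0$, gives $\beta^*>\beta_W$.

Choose $\beta_j\to\beta^*$ and $\omega_j\in\cA_m$ with $Q(\omega_j,\beta_j)\geq1$, where $m\leq d-1$ is fixed. By Lemma~\ref{lem:bounds}(3) the inradii are bounded below. Since $L_{\sigma_m,m-1}(\beta^*)<0$, Theorem~\ref{thm:Weyl} shows that they are bounded above. Proposition~\ref{prop:collapse} now gives $\omega^*\in\cA_k$ with $k\leq m$ and $Q(\omega^*,\beta^*)\geq1$. By Proposition~\ref{prop:Dir}, $\beta^*\neq\infty$.

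The bound for $\beta>\beta^*$ holds by definition, and the bound at $\beta^*$ follows by continuity. In particular $\omega^*$ is extremal.

The last claim holds because each eigenvalue is strictly increasing in $\beta$. Otherwise the min-max principle would give a Robin eigenfunction with zero trace. Its extension by zero would be a compactly supported solution of the Helmholtz equation on the whole space, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
By scaling, the inequality says that $Q(\cdot,\beta)\leq1$ on $\cA_{d-1}$. For $\beta\geq\beta^*$ this is part of Proposition~\ref{prop:ext}. For $\beta<\beta^*$ it fails on an extremal set of dimension $d-1$, or, by Lemma~\ref{lem:cyl}, on a long cylinder over an extremal set of lower dimension.
\end{proof}

\subsection{The auxiliary Dirichlet inequality}\label{sec:Dir}
By the Aizenman--Lieb identity \cite{AL}, a Riesz mean is an average, with positive weight, of Riesz means of any lower order at lower energies. These vanish below $\lambda_1$. So a semiclassical bound of one order gives a strict bound of every higher order.

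P\'olya's inequality $Q_0(\omega,\infty)\leq1$ holds for intervals and cuboids \cite{Po}. It holds for bounded simply connected planar domains by \cite[Theorem 1.2]{TW}. Thus Proposition~\ref{prop:Dir} follows from the next lemma.

\begin{lemma}\label{lem:half}
If $m\geq3$ and $\omega\in\cC_m$, then $Q_{1/2}(\omega,\infty)\leq1$.
\end{lemma}

We reduce to a one-dimensional operator with an operator-valued potential, as in the method of Laptev and Weidl \cite{LW}. We then bound a sum of eigenvalues by the trace of a real part, as in the classical theory of dissipative operators.

\begin{proof}
Let $n=m-1\geq2$ and $\omega=\{r\theta:0\leq r<h(\theta),\ \theta\in\Sp^n\}$. Norms and inner products refer to real $L^2(\Sp^n)$ with the normalized measure. The operator $A=-\Delta_{\Sp^n}+n(n-2)/4$ has eigenvalues $a_\ell=(\ell+\frac n2)(\ell+\frac n2-1)\geq0$, with multiplicities $\nu_\ell$. Put
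\[
r_0=\frac n2,\qquad W(r)=1_{\{r\geq r_0\}}(1-A/r^2)_+,\qquad I_p(h)=\int_0^h\Tr W(r)^p\,dr.
\]
Also put $c_n=\frac4{(n+2)\,n!}=\Lsc_{1,n}|\Sp^n|$ and $\Lambda(h)=c_nh^{n+1}/(n+1)$. Since $\Lsc_{1/2,1}=1/4$, we must show that
\begin{equation}\label{eq:goal}
4\,T_{1/2}(\omega,\infty)\leq\int_{\Sp^n}\Lambda(h(\theta))\,d\theta.
\end{equation}

\emph{Step 1: Reduction to the potential $W$.}
Let $u\in C_c^\infty(\omega)$, $y=r^{n/2}u(r\theta)$ and $0<\tau<1$. Up to the factor $|\Sp^n|$, the quantity $\int(|\nabla u|^2-(1-\tau^2)u^2)$ equals
\begin{equation}\label{eq:polar}
\int_0^\infty\bigl(\|y'\|^2+\langle y,(A/r^2+\tau^2-1)y\rangle\bigr)\,dr.
\end{equation}
On $(0,r_0]$, the function $\zeta=r_0/r+\tau-1$ satisfies $\zeta^2+\zeta'\leq a_0/r^2+\tau^2-1$ and $\zeta(r_0)=\tau$. Expanding $\int_0^{r_0}\|y'-\zeta y\|^2\geq0$ shows that $(0,r_0)$ contributes at least $\tau\|y(r_0)\|^2$ to \eqref{eq:polar}. Redefine $y(r)=e^{\tau(r-r_0)}y(r_0)$ for $-\infty<r<r_0$. Then \eqref{eq:polar} is at least
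\[
\int_\R\bigl(\|y'\|^2-\langle y,Wy\rangle+\tau^2\|y\|^2\bigr)\,dr.
\]

Let $B$ be the operator with form $\int_\R(\|y'\|^2-\langle y,Wy\rangle)\,dr$, on those $y\in H^1(\R;L^2(\Sp^n))$ that vanish for $r\geq h(\theta)$. Only finitely many spherical harmonics enter $W(r)$ for $r\leq\max h$. So the potential is form-compact, and the negative spectrum of $B$ consists of eigenvalues $-\tau_i^2$. By the variational principle, the number of Dirichlet eigenvalues of $\omega$ below $1-\tau^2$ is at most $\#\{i:\tau_i>\tau\}$. Integrating over $\tau$ gives $T_{1/2}(\omega,\infty)\leq\sum_i\tau_i$.

\emph{Step 2: A trace inequality.}
Take orthonormal eigenfunctions $y_1,\dots,y_N$ of $B$ with negative eigenvalues. Put $v_i=e^{\tau_ir}y_i$ and $q[v](r)=\int_{-\infty}^rWv$. For $r<h(\theta)$ we have $v_i''-2\tau_iv_i'+Wv_i=0$, and $v_i'-2\tau_iv_i$ vanishes near $r=-\infty$. With $\chi=1_{\{r<h(\theta)\}}$, it follows that
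\begin{equation}\label{eq:first}
2\tau_iv_i=v_i'+\chi\,q[v_i].
\end{equation}

The matrix $G_{ik}=\int\langle v_i,Wv_k\rangle\,dr$ is positive definite. Indeed, suppose that $v=\sum\alpha_iv_i$ satisfies $Wv=0$. Each spherical harmonic component of $v$ then vanishes on the half-line where the corresponding eigenvalue of $W$ is positive. So $Wv'=0$, and by \eqref{eq:first}, $v'=\sum2\tau_i\alpha_iv_i$. Thus $\ker G$ is invariant under $\operatorname{diag}(\tau_i)$. If it were non-trivial, some eigenfunction $y$ with negative eigenvalue would satisfy $Wy=0$, which is impossible.

Let $\ell_\theta(v)=q[v](h(\theta),\theta)$. Pair \eqref{eq:first} with $Wv_k=q[v_k]'$, symmetrize, and integrate by parts. This gives
\[
2(\tau_i+\tau_k)G_{ik}=\int\ell_\theta(v_i)\ell_\theta(v_k)\,d\theta-\langle v_i,Wv_k\rangle\big|_{r=r_0}-\int_{r_0}^\infty\langle v_i,W'v_k\rangle\,dr.
\]
Multiply by $G^{-1}$, take the trace, and drop the middle term. If $f_1,\dots,f_N$ is a basis of the span of the $v_i$ that is orthonormal for $\int\langle\cdot,W\cdot\rangle\,dr$, then
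\begin{equation}\label{eq:trace}
4\sum_{i\leq N}\tau_i\leq\sum_{i\leq N}\Bigl(\int\ell_\theta(f_i)^2\,d\theta-\int_{r_0}^\infty\langle f_i,W'f_i\rangle\,dr\Bigr).
\end{equation}

\emph{Step 3: Using the term with $W'$.}
Define
\[
D_\theta(v)=\int_{r_0}^\infty\frac{27}{2r}\bigl|(W(1-W)v)(r,\theta)\bigr|^2\,dr.
\]
A positive eigenvalue $w$ of $W$ satisfies $w'=2(1-w)/r$ and $w^2(1-w)\leq4/27$. Hence $\int D_\theta(v)\,d\theta\leq\int_{r_0}^\infty\langle v,W'v\rangle\,dr$.

We have $W(1-W)=0$ for $r<r_1$, where $r_1=\sqrt2$ if $n=2$ and $r_1=r_0$ otherwise. Put $\varrho(h)=(h^2-r_1^2)_+/27$.

Fix $\theta$ with $h=h(\theta)>r_0$; for other $\theta$ we have $\ell_\theta=0$. For $\eta\in[0,1]$, split $\ell_\theta=\ell^{(1)}+\ell^{(2)}$ according to
\[
W=W\bigl(1-\eta(1-W)\bigr)+\eta W(1-W).
\]
The Cauchy--Schwarz inequality gives $\ell^{(2)}(v)^2\leq\eta^2\varrho\,D_\theta(v)$. The kernel of the $\ell$-th eigenprojection of $A$ equals $\nu_\ell$ on the diagonal. Bessel's inequality and $(1-\eta x)^2\leq1-\eta(2-\eta)x$ for $x\in[0,1]$ therefore give
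\[
\sum_i\ell^{(1)}(f_i)^2\leq\int_0^h\Tr W\bigl(1-\eta(1-W)\bigr)^2dr\leq(1-\eta)^2I_1+\eta(2-\eta)I_2.
\]
If $\eta^2\varrho<1$, then $\ell_\theta(v)^2\leq(1-\eta^2\varrho)^{-1}\ell^{(1)}(v)^2+D_\theta(v)$. So \eqref{eq:goal} follows from \eqref{eq:trace}, provided that for each $h>r_0$ there is $\eta\in[0,1]$ with
\begin{equation}\label{eq:cond}
(1-\eta)^2I_1(h)+\eta(2-\eta)I_2(h)\leq\bigl(1-\eta^2\varrho(h)\bigr)\Lambda(h).
\end{equation}
The left side is positive, so \eqref{eq:cond} includes the condition $\eta^2\varrho<1$.

If $I_1\leq\Lambda$, take $\eta=0$. If $I_1\leq\Lambda+X$ and $I_2\leq\Lambda-Y$ with $X,Y>0$, the choice $\eta=X/(X+Y)$ shows that it suffices to have
\begin{equation}\label{eq:XY}
\varrho\,\Lambda X\leq Y(X+Y).
\end{equation}

\emph{Step 4: Verification of \eqref{eq:cond}.}
We use the following bound from \cite[Theorem 4.1.4]{BLPS}:
\begin{equation}\label{eq:sphere}
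\Tr(z-A)_+\leq c_n(z+s_n)_+^{1+n/2},\qquad s_n=\frac{n(5-n)}{12}.
\end{equation}
We recall the short proof. With $x=L+n/2$, induction on $L$ gives
\[
N_L:=\sum_{\ell\leq L}\nu_\ell=\frac{2x}{n!}\prod_{i=1}^{n-1}(L+i),\qquad\sum_{\ell\leq L}\nu_\ell a_\ell=\frac n{n+2}(x^2-1)N_L.
\]
The AM--GM inequality yields $(n!N_L/2)^{2/n}\leq x^2-(n-1)(n-2)/12$. Hence
\[
\sum_{\ell\leq L}\nu_\ell(z-a_\ell)\leq N_L\Bigl(z+s_n-\frac n{n+2}(n!N_L/2)^{2/n}\Bigr),
\]
and maximizing over $N_L\geq0$ gives \eqref{eq:sphere}. For $n\leq4$ and $r\geq r_0$, \eqref{eq:sphere} and its integral in $z$ give
\begin{equation}\label{eq:W12}
\Tr W\leq c_nr^n\Bigl(1+\frac{s_n}{r^2}\Bigr)^{1+n/2},\qquad\Tr W^2\leq\frac{4c_n}{n+4}\,r^n\Bigl(1+\frac{s_n}{r^2}\Bigr)^{2+n/2}.
\end{equation}

\emph{The case $n\geq5$.} Here $s_n\leq0$, so $I_1\leq\Lambda$.

\emph{The case $n=4$.} On $[0,\frac1{12}]$ we have $(1+x)^3\leq1+\frac{18}5x$ and $(1+x)^4\leq1+\frac{27}5x$. In units of $c_4/5$ we have $\Lambda=h^5$, and \eqref{eq:W12} allows
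\[
X=2h^3-48,\qquad Y=\tfrac12(h^5-3h^3).
\]
If $X>0$, then $h^2>8$ and $Y\geq\frac5{16}h^5$. Thus $\varrho\Lambda X\leq\frac2{27}h^{10}\leq Y^2$.

\emph{The case $n=3$.} On $[0,\frac29]$ we have $(1+x)^{5/2}\leq1+3x$ and $(1+x)^{7/2}\leq1+\frac{14}3x$. Let $z=h^2$. In units of $c_3/4$ we have $\Lambda=z^2$, and \eqref{eq:W12} allows
\[
X=3\bigl(z-\tfrac{15}4\bigr),\qquad Y=\tfrac37z^2-\tfrac83z+8.
\]
If $X>0$, then $X+Y\geq\frac27z^2$. Moreover $Y\geq\frac7{18}(z-\frac94)(z-\frac{15}4)$, since the difference has negative discriminant. The product of these two bounds is \eqref{eq:XY}.

\emph{The case $n=2$ and $h\leq2$.} Here $\Lambda=h^3/6$. For $1\leq r\leq2$ we have $\Tr W^2=1+3w^2$, where $w=(1-2/r^2)_+$. If $h\leq3/2$, then $w\leq1/9$ and $h-1\leq\frac89\Lambda$, so $I_2\leq\frac{224}{243}\Lambda$. For $3/2\leq r\leq2$,
\[
\Tr W^2=\frac{r^2}2(1-w)(1+3w^2)\leq\frac{224}{243}\cdot\frac{r^2}2,
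\]
because the cubic is decreasing in $w$. So $I_2\leq\frac{224}{243}\Lambda<\frac{25}{27}\Lambda\leq(1-\varrho)\Lambda$ for all $h\leq2$, and $\eta=1$ works.

\emph{The case $n=2$ and $h\geq2$.} Direct computation gives $I_1(2)=10-6\sqrt2$, $I_2(2)=\frac{25}2-8\sqrt2$ and $\Tr(4-A)_+^2=28$. Using \eqref{eq:sphere} and its integral from $z=4$, we get, for $r\geq2$,
\[
\Tr W\leq\frac{r^2}2+\frac12+\frac1{8r^2},\qquad\Tr W^2\leq\frac{r^2}3+\frac12+\frac1{4r^2}-\frac7{3r^4}.
\]
On integrating over $(2,h)$, the negative powers contribute at most $\frac1{16}$ and $\frac1{36}$, respectively. Therefore we may take
\[
X=\tfrac12\bigl(h-\tfrac32\bigr)>0,\qquad Y=\tfrac1{18}(h^3-9h+12)>0.
\]
Then
\[
324\bigl(Y(X+Y)-\varrho\Lambda X\bigr)=\tfrac12h^3(3h-5)(h-3)+\tfrac{27}2h-18.
\]
This is positive for $h\geq3$. On $[2,3]$ it is at least $-\frac23h^3+\frac{27}2h-18$, which is concave and positive at both endpoints. This proves \eqref{eq:XY} and completes the proof.
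\end{proof}

\section{The shape optimization problem}\label{sec:opt}

Let $\Omega_j\in\cA_d$ be almost maximizing, and put
\[
\eps_j=\lambda_j^{-1/2},\qquad\beta_j=b_j\eps_j,\qquad q_j=Q(\eps_j^{-1}\Omega_j,\beta_j),\qquad K(\beta)=\frac{L_{\gamma,d-1}(\beta)}{4\Lsc_{\gamma,d}}.
\]
By scaling, $q_j\geq Q(\Omega,\beta_j)-o(\eps_j)$, uniformly over $\Omega\in\cA_d$ of measure $\eps_j^{-d}$. Suppose that $\beta_j\to\beta\in(0,\infty)$. We record three estimates.

First, if $\rin(\Omega_j)/\eps_j\to\infty$, then Theorem~\ref{thm:Weyl} (or \cite[Theorem 1.1]{BL2} for $\gamma=0$) gives
\begin{equation}\label{eq:bulk}
q_j=1+(K(\beta)+o(1))P(\Omega_j)\eps_j.
\end{equation}
Second, let $\Omega_*$ be the ball of unit measure if $\cA=\cC$, and the unit cube if $\cA=\cR$. Comparison with $\Omega_*$ gives
\begin{equation}\label{eq:round}
q_j\geq1+(K(\beta)+o(1))P(\Omega_*)\eps_j.
\end{equation}
Third, fix $\omega\in\cA_m$ with $m\leq d-1$, and compare with the cylinder $\omega\times(0,l)^{d-m}$ of measure $\eps_j^{-d}$. Then $l\geq c\,\eps_j^{-d/(d-1)}$, so $1/l=o(\eps_j)$. By Lemma~\ref{lem:cyl},
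\begin{equation}\label{eq:thin}
q_j\geq Q(\omega,\beta_j)-o(\eps_j).
\end{equation}

By \eqref{eq:round} and Lemma~\ref{lem:bounds}(3), we always have $\liminf\rin(\Omega_j)/\eps_j>0$.

If $\rin(\Omega_j)/\eps_j\to\infty$ and $K(\beta)<0$, then \eqref{eq:bulk} and \eqref{eq:round} give $\limsup P(\Omega_j)\leq P(\Omega_*)$. Convex sets of unit measure and bounded perimeter have bounded diameter. Blaschke's theorem and the uniqueness of the isoperimetric set in $\cA_d$ then show that
\begin{equation}\label{eq:conv}
\Omega_j\to\Omega_*\quad\text{up to translations}.
\end{equation}

\subsection{Convex sets}
\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Here $\beta_j=\beta$. The bounds on $\beta^*$ are in Proposition~\ref{prop:ext}. Let $\omega$ be extremal.

(1) Suppose that $\rin(\Omega_j)/\eps_j\to\infty$ along a subsequence. Since $P(\Omega_j)\leq d/\rin(\Omega_j)$, \eqref{eq:bulk} gives $q_j\to1$. If $\beta<\beta^*$, this contradicts \eqref{eq:thin}, because $Q(\omega,\beta)>1$.

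If $\beta=\beta^*$, then $K(\beta)<0$, because $\beta^*>\beta_W$. By \eqref{eq:bulk} and the isoperimetric inequality, $q_j\leq1-c\,\eps_j$ for some $c>0$ and all large $j$. But \eqref{eq:thin} gives $q_j\geq1-o(\eps_j)$, again a contradiction.

(2) Suppose that $\rin(\Omega_j)/\eps_j$ is bounded along a subsequence. Propositions~\ref{prop:collapse} and~\ref{prop:ext} give a further subsequence with $\lim q_j<1$, contradicting \eqref{eq:round}. So $\rin(\Omega_j)/\eps_j\to\infty$. Since $K(\beta)<0$, \eqref{eq:conv} applies.
\end{proof}

\subsection{The critical window for cuboids}
Let $\cA=\cR$. The eigenvalues $\lambda_{\mathbf i}(\omega,\beta)$ of a cuboid $\omega\in\cR_m$ are indexed by $\mathbf i\in\mathbb N^m$ and are sums of the eigenvalues in \eqref{eq:phase}. They are smooth in $\beta$ and in the side lengths. For $m\leq d-1$, the right derivative of $-Q(\omega,\cdot)$ at $\beta^*$ is
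\[
\kappa(\omega)=\frac{\sigma_m}{\Lsc_{\sigma_m,m}|\omega|}\sum_{\mathbf i:\,\lambda_{\mathbf i}<1}(1-\lambda_{\mathbf i})^{\sigma_m-1}\,\partial_\beta\lambda_{\mathbf i},
\]
where everything is evaluated at $(\omega,\beta^*)$. Define
\begin{equation}\label{eq:sstar}
\kappa_*=\inf\{\kappa(\omega):\omega\text{ extremal}\},\qquad s^*=\frac{2d\,|K(\beta^*)|}{\kappa_*}.
\end{equation}

We check that $0<s^*<\infty$. Extremal cuboids exist, so $\kappa_*<\infty$, and $K(\beta^*)<0$. By Lemma~\ref{lem:bounds}(3) and Theorem~\ref{thm:Weyl}, the shortest side of an extremal cuboid lies in a fixed compact subset of $(0,\infty)$. If $\lambda_{\mathbf i}<1$, the index belonging to that side is therefore bounded. Hence $\partial_\beta\lambda_{\mathbf i}\geq c>0$, and $\kappa(\omega)\geq c\,\sigma_mQ(\omega,\beta^*)\geq c/2$.

\begin{proof}[Proof of Theorem~\ref{thm:cuboid}]
The inequality $\beta^*>\beta_W$ was proved above. It suffices to argue along subsequences on which $\beta_j$ converges in $[0,\infty]$. If the limit is not $\beta^*$, the claims follow from the results of \cite{BL1,BL2} recalled in the introduction. So assume $\beta_j\to\beta^*$. Note that $K(\beta^*)P(\Omega_*)=-\kappa_*s^*$.

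(1) Choose $t\in(0,s^*)$ with $\beta_j\leq\beta^*+t\eps_j$ for large $j$. Choose an extremal $\omega$ with $\kappa(\omega)t<\kappa_*s^*$. By \eqref{eq:thin} and monotonicity in $\beta$,
\[
q_j\geq1-(\kappa(\omega)t+o(1))\eps_j.
\]
Along a subsequence with $\rin(R_j)/\eps_j\to\infty$, \eqref{eq:bulk} would give $q_j\leq1-(\kappa_*s^*-o(1))\eps_j$. So $\rin(R_j)=O(\eps_j)$, and no subsequence converges.

(2) Choose $t>s^*$ with $\beta_j\geq\beta_j':=\beta^*+t\eps_j$ for large $j$. By \eqref{eq:conv}, it suffices to rule out a subsequence on which $\rin(R_j)/\eps_j$ is bounded. Along a further subsequence, and after permuting coordinates, we can then write
\[
\eps_j^{-1}R_j=R_j'\times(0,l_j),\qquad R_j'=\omega_j\times C_j.
\]
Here $l_j$ is the longest side, $\omega_j\to\omega\in\cR_m$ with $1\leq m\leq d-1$, and $C_j$ is a cuboid of dimension $k=d-1-m$ all of whose sides tend to infinity. As the shortest side is bounded, $1/l_j=o(\eps_j)$.

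Comparison with Neumann conditions gives
\[
\Tr(-\Delta^{\beta_j}_{(0,l)}-E)_-^\gamma\leq\Lsc_{\gamma,1}lE^{\gamma+1/2}+1\qquad(0\leq E\leq1).
\]
Also $T_0(R_j',\beta_j)\leq C|R_j'|$ by Lemma~\ref{lem:bounds}(1). Separation of variables therefore yields
\begin{equation}\label{eq:drop}
q_j\leq Q(R_j',\beta_j')+o(\eps_j).
\end{equation}

Let $\sigma=\gamma+1/2$. Let $n_j$ be the eigenvalue counting measure of $-\Delta_{C_j}^{\beta^*}$ divided by $|C_j|$; if $k=0$, let it be the unit mass at $0$. Put $F_j(E)=\int(E-x)_+^\sigma\,dn_j(x)$. By Dirichlet and Neumann comparison, $n_j$ converges vaguely to the Weyl measure. So $F_j(E)\to F(E)=\Lsc_{\sigma,k}E_+^{\sigma_m}$ locally uniformly. Hence
\[
Q(R_j',\beta^*)=\frac1{\Lsc_{\sigma,d-1}|\omega_j|}\sum_{\mathbf i}F_j\bigl(1-\lambda_{\mathbf i}(\omega_j,\beta^*)\bigr)\longrightarrow Q(\omega,\beta^*).
\]
By \eqref{eq:round} and \eqref{eq:drop} this limit is at least $1$, so $\omega$ is extremal.

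The function $F_j$ is locally absolutely continuous, with $F_j'(E)=\sigma\int_{x<E}(E-x)^{\sigma-1}dn_j(x)$. The integrand is non-negative and lower semicontinuous in $(E,x)$. Therefore
\begin{equation}\label{eq:Fatou}
\liminf_{j\to\infty}F_j'(E_j)\geq F'(E)\qquad\text{whenever }E_j\to E>0.
\end{equation}
Lowering the Robin parameter on the factor $C_j$ from $\beta_j'$ to $\beta^*$ can only increase the Riesz mean. Thus
\[
Q(R_j',\beta^*)-Q(R_j',\beta_j')\geq\sum_{\mathbf i}\frac{F_j(1-\lambda_{\mathbf i}(\omega_j,\beta^*))-F_j(1-\lambda_{\mathbf i}(\omega_j,\beta_j'))}{\Lsc_{\sigma,d-1}|\omega_j|}.
\]
All terms are non-negative. Keep the finitely many with $\lambda_{\mathbf i}(\omega,\beta^*)<1$. By \eqref{eq:Fatou} and the smoothness of the eigenvalues, their sum is at least $(\kappa(\omega)t-o(1))\eps_j$. Since $Q(R_j',\beta^*)\leq1$ and $\kappa(\omega)\geq\kappa_*$, \eqref{eq:drop} gives
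\[
q_j\leq1-(\kappa_*t-o(1))\eps_j.
\]
But \eqref{eq:round} says that $q_j\geq1-(\kappa_*s^*+o(1))\eps_j$. As $t>s^*$, this is a contradiction.
\end{proof}

\end{document}
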